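\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{Sharp H\"older type estimates for Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the logarithmic right tail of the balanced ratio $Q$ of two
Gaussian multiplicative chaos measures with parameters $\alpha$ and $\gamma$.
In every dimension $d$, throughout the subcritical phase, and for every
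log-correlated kernel with a smooth remainder,
$x^{-2d/\alpha\gamma}\ln\P(Q>x)$ converges to a negative constant whose
dependence on the kernel and on the domain is explicit. The case
$\alpha=\gamma$ gives the left tail of derivative chaos predicted by Lacoin,
Rhodes and Vargas. The upper bound persists for remainders of class $C^\tau$
with $\tau>d/2$, and can fail for every $\tau<d/2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a centered Gaussian field $h$ on an open set $\Omega\subset\R^d$ with
covariance
\[
 K(x,y)=-\ln|x-y|+g(x,y),
\]
the remainder $g$ being continuous. For $0<\gamma<\sqrt{2d}$, the Gaussian
multiplicative chaos (GMC)
$M_{\gamma,h}(\dd x)=e^{\gamma h(x)-\frac{\gamma^2}2\E[h(x)^2]}\dd x$
is a non-degenerate random measure. It was introduced by Kahane \cite{Kah} and
is a measurable function of $h$, obtained by regularization \cite{Ber,Sha}.
The mass of a ball has all negative moments \cite{RV,GHSS}.

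Some functionals of GMC are deterministically bounded before renormalization,
and keep a very thin tail afterwards. One example is the inverse mass of the
GMC of a field with zero average, studied by Lacoin, Rhodes and Vargas
\cite{LRV} and by Barashkov, Oikarinen and Wong \cite{BOW}. For its analogue
on trees, Hofstetter and Zeitouni \cite{HZ} found first order asymptotics of
the log-Laplace transform along geometric sequences.

A second example is the negative part of the derivative GMC
$D_{\gamma,h}=\partial_\gamma M_{\gamma,h}$, which enters the quantum Mabuchi
theory. A sub-Gaussian left tail was obtained in \cite{LRV} for $d=2$ and
$\gamma<1$. It was conjectured there (see the statement in \cite{CHM}) that,
for fields with a smooth white noise decomposition and all $\gamma<\sqrt{2d}$,
\begin{equation}\label{conj}
 -\ln\P(D_{\gamma,h}(S)<-x)\asymp x^{2d/\gamma^2}.
\end{equation}
For the Gaussian branching random walk, this was proved by Bonnefont and
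Vargas \cite{BV} in the $L^4$ phase and by Chen, Huang and Ma \cite{CHM} in
the whole subcritical phase. We know of no earlier proof in the continuum.

A third example, the subject of this paper, is the balanced ratio
\[
 Q_h(S)=M_{\alpha,h}(S)^{\frac\gamma{\gamma-\alpha}}\,
 M_{\gamma,h}(S)^{-\frac\alpha{\gamma-\alpha}}
\]
of Yulai Huang \cite{Hua}. For $d=2$, $S=[0,1]^2$ and $g$ smooth, Theorem~1.1
of \cite{Hua} states that
$\P(Q_h(S)>x)\le C\exp(-cx^{4/\alpha\gamma-\delta})$ for every small
$\delta>0$. Theorem~1.2 there gives a lower bound with exponent
$4/\alpha\gamma+\delta$ when $h$ has an independent star-scale invariant
summand. The exponent $2d/\alpha\gamma$ is predicted in \cite{Hua} for general
$d$, but the moment method used there does not go beyond $4/\alpha\gamma$.
We remove the loss $\delta$, the restriction on $d$ and the structural
hypothesis, and we show that the two bounds match at the level of the constant.

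\emph{Conventions and notations.} Gaussian fields are centered, $|S|$ is the
Lebesgue measure of $S$, $\square_R=[0,R]^d$, and $H^d$ is the $L^2$ Sobolev
space of order $d$. Constants $C,c>0$ may change from line to line. Subscripts
indicate their dependence on auxiliary parameters.

\subsection{Setup and main results}

Let $d\ge1$ and let $S\subset\Omega$ be compact, with nonempty interior and
$|\partial S|=0$. The ratio is symmetric in its two parameters, so we assume
\[
 0<\alpha\le\gamma<\sqrt{2d},\qquad p=\frac{2d}{\alpha\gamma}>1 .
\]
For $\alpha=\gamma$ we define it by continuity:
$Q_h=M_{\gamma,h}\exp(-\gamma D_{\gamma,h}/M_{\gamma,h})$. The derivative is
taken in $L^1(\P)$, see Lemma~\ref{analytic}. For smooth $g$ it is also the
limit of the mollified derivatives \cite{Jego}.

\begin{theorem}\label{main}
There is a constant $\mathfrak c=\mathfrak c(d,\alpha,\gamma)\in(0,\infty)$
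such that, whenever $g$ is smooth,
\[
 \lim_{x\to\infty}x^{-p}\ln\P(Q_h(S)>x)
 =-\mathfrak c\,\Big(\int_S e^{\frac d{p-1}g(y,y)}\,\dd y\Big)^{1-p}.
\]
If $\alpha=\gamma$, the same formula holds with $Q_h(S)$ replaced by
$-e\gamma D_{\gamma,h}(S)$.
\end{theorem}

In particular \eqref{conj} holds, with a limiting constant, for all kernels
with a smooth remainder. The kernel is allowed to be degenerate. The upper
bound needs much less regularity.

\begin{theorem}\label{upper}
If $g$ is locally of H\"older class $C^\tau$ for some $\tau>d/2$, then
\[
 \P(Q_h(S)>x)\le C\exp(-cx^{p}),\qquad\forall x>0 .
\]
If $\alpha=\gamma$, the same bound holds for $\P(D_{\gamma,h}(S)<-x)$.
\end{theorem}

The threshold $d/2$ cannot be lowered.

\begin{theorem}\label{rough}
Let $\alpha<\gamma$, $0<\tau<d/2$ and $4\tau/\alpha\gamma<p'<p$. There is a
stationary field $h$ on $\R^d$, with $g$ locally $C^\tau$, such that
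$\limsup_{x\to\infty}x^{-p'}\ln\P(Q_h(S)>x)=0$.
\end{theorem}

The constant $\mathfrak c$ is expressed through a free energy in
\eqref{const}. We have no closed formula for it, and we do not treat the
endpoints $\tau=d/2$ and $\gamma=\sqrt{2d}$.

\subsection{Organization of the paper}

Section~\ref{s2} replaces the ratio by an additive functional and expresses
its Laplace transform as a control problem. Here we follow the variational
approach to Euclidean field theory of Barashkov and Gubinelli \cite{BG}.
Section~\ref{s3} bounds this transform uniformly over deterministic tilts of
the field. Tilted functionals come from \cite{Hua}, where the bounds depend on
the gradient of the tilt; on trees, uniformity over constant tilts is a key
point of \cite{CHM}. Section~\ref{s4} shows that the free energy exists for
star-scale invariant kernels. The three theorems are proved in
Section~\ref{s5}. The Appendix collects the Gaussian facts used along the way.

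\section{Backgrounds and heuristics}\label{s2}

Except in Section~\ref{s:rough}, $g$ is locally $C^\tau$ with $\tau>d/2$. Set
\[
 \nu=\frac{\alpha\gamma}2,\qquad m=\frac{\alpha+\gamma}2,\qquad
 \theta=d-\nu>0,\qquad q=\frac d\theta=\frac p{p-1}.
\]

\subsection{Star-scale invariant kernels}

Fix a smooth radial function $k\ge0$, supported in the ball of radius $1/2$,
with $\int k^2=1$. Let $\rho=k*k$ and $k_s(x)=e^{ds/2}k(e^sx)$. Given a white
noise $W$ on $[0,\infty)\times\R^d$ with filtration $(\cF_t)$, put
\[
 X_t(x)=\int_0^t\!\!\int k_s(x-y)\,W(\dd s,\dd y).
\]
The field $X_t$ is smooth in $x$, and $t\mapsto X_t(x)$ is a standard Brownian
motion. The limit $X=X_\infty$ has covariance
$K^0(x,y)=\int_0^\infty\rho(e^s(x-y))\,\dd s$, whose remainder $g_0$ is smooth
\cite[Lemma 2.2]{Hua}. For each $s$, the field $\hat X=(X-X_s)(e^{-s}\cdot)$
is a copy of $X$ independent of $\cF_s$.

\subsection{Linearization}

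A \emph{tilt} is a bounded measurable function $f$ on $S$. A \emph{weight} is
a bounded measurable function $\chi\ge0$ vanishing outside $S$. With
$H(\beta)=\int\chi e^{\beta f}\,\dd M_{\beta,h}$, define
\[
 F_h(f,\chi)=\frac{\gamma H(\alpha)-\alpha H(\gamma)}{\gamma-\alpha},\qquad
 v(y)=\frac{\gamma e^{\alpha y}-\alpha e^{\gamma y}}{\gamma-\alpha},\qquad
 \Lambda_h(f,\chi)=\ln\E\big[e^{F_h(f,\chi)}\big].
\]
For $\alpha=\gamma$, read $F_h=H(\gamma)-\gamma H'(\gamma)$ and
$v(y)=(1-\gamma y)e^{\gamma y}$. If $f$ is random and independent of $h$, the
expectation in $\Lambda_h$ acts on $h$ only.

The function $v$ has maximum $v(0)=1$, is positive and increasing on
$(-\infty,0]$, and solves
\begin{equation}\label{ode}
 \tfrac12v''-mv'+\nu v=0,\qquad v'-\gamma v=-\gamma e^{\alpha y}.
\end{equation}
The variable $F_h(f,\chi)$ has mean $\int\chi\,v(f)$. It depends linearly on
the map $x\mapsto\chi(x)v(\cdot+f(x))$, which takes values in the
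two-dimensional solution space of the first equation in \eqref{ode}.
For constant tilts, substitution gives
\begin{equation}\label{FQ}
 F_h(c,\one_S)=Q_h(S)\,v(c-c_*),\qquad
 e^{\gamma c_*}=Q_h(S)/M_{\gamma,h}(S).
\end{equation}
Thus $Q_h(S)=\max_cF_h(c,\one_S)$. For $\alpha=\gamma$ we also have
\begin{equation}\label{FD}
 F_h(1/\gamma,\one_S)=-e\gamma D_{\gamma,h}(S).
\end{equation}

Let $Z$ be a continuous Gaussian field independent of $h$, with variance
$\sigma^2(x)$. Since
$M_{\beta,h+Z}=e^{\beta Z-\beta^2\sigma^2/2}M_{\beta,h}$,
\begin{equation}\label{add}
 F_{h+Z}(f,\chi)=F_h(f+Z-m\sigma^2,\chi e^{\nu\sigma^2}),\qquad
 \E[F_{h+Z}(f,\chi)\mid h]=F_h(f,\chi).
\end{equation}
A first consequence is the scaling relation
\begin{equation}\label{scale}
 F_X(f,\chi)=F_{\hat X}\big((f+X_s-ms)(e^{-s}\cdot),\,
 e^{-\theta s}\chi(e^{-s}\cdot)\big).
\end{equation}
Next, Lemma~\ref{coupling} provides a coupling $h+Z'=X+Z$ near $S$, where
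$Z,Z'$ are continuous Gaussian fields, $Z'$ is independent of $h$, and $Z$ is
independent of $X$. With $\Delta(x)=g(x,x)-g_0(0,0)$, \eqref{add} gives
\begin{equation}\label{transfer}
 F_h(f+Z',\chi)=F_X(f+Z-m\Delta,\chi e^{\nu\Delta}).
\end{equation}

\subsection{A control problem}

By Lemma~\ref{analytic}, the martingale
$F_{X_T}(f,\chi)=\int\chi e^{\nu T}v(f+X_T-mT)\,\dd x$ converges in $L^1$ to
$F_X(f,\chi)$. Jensen's inequality and Fatou's lemma then give
$\Lambda_{X_T}\uparrow\Lambda_X$.

A \emph{drift} is a progressively measurable $L^2(\R^d)$-valued process
$(b_s)_{s\le T}$ such that $\|b\|^2=\int_0^T\|b_s\|_2^2\,\dd s$ is integrable.
We use the Bou\'e--Dupuis formula \cite{BD} in the form given in \cite{Ust}
and \cite{BG}: if $G\in L^2(\cF_T)$ is bounded above, then
\begin{equation}\label{BD}
 \ln\E[e^{G(W)}]=\sup_b\E\big[G(W+b)-\tfrac12\|b\|^2\big].
\end{equation}
To a drift and a tilt we attach
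\[
 a_s=k_s*b_s,\quad Y_s=f+X_s-ms+\int_0^sa_r\,\dd r,\quad
 V=e^{\nu T}v(Y_T),\quad \cA=\int_0^Te^{ds}a_s^2\,\dd s ,
\]
all of which are functions of $x$. Then $\Lambda_{X_T}(f,\chi)$ is the
supremum over drifts of the \emph{gain} $\E[\int\chi V-\frac12\|b\|^2]$.
Since $\|k_s\|_1\le e^{-ds/2}$, Young's inequality gives
\begin{equation}\label{young}
 e^{ds}\int_Ea_s^2\,\dd x\le\int_{\{\operatorname{dist}(y,E)<e^{-s}/2\}}b_s^2\,\dd y
 \quad\text{for Borel }E,\qquad\text{so}\qquad\int\cA\,\dd x\le\|b\|^2 .
\end{equation}

Here is the heuristic behind the exponents. For the weight $\mu\one_S$,
holding $Y_t$ near the maximum of $v$ earns about $\mu e^{\nu t}$ and costs
about $e^{dt}$. The two balance when $e^{\theta t}\asymp\mu$, which suggests
$\Lambda\asymp\mu^q$, hence a tail exponent $p$. By \eqref{young}, the upper
bound can be proved one point $x$ at a time.

\section{Exponential moments of tilted functionals}\label{s3}

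\subsection{A one-dimensional estimate}

Put $\omega(y)=e^{-\alpha|y|/2}$. In the next lemma, $B$ is an
$(\cF_s)$-Brownian motion, $a$ is a real progressive process with
$\cA=\int_0^Te^{ds}a_s^2\,\dd s$ integrable,
$Y_s=Y_0+B_s-ms+\int_0^sa_r\,\dd r$, and $V=e^{\nu T}v(Y_T)$.

\begin{lemma}\label{oneD}
There is $C_1=C_1(d,\alpha,\gamma)\ge1$ such that for $0\le t\le T$:
\begin{itemize}
\item[(i)] $\E[V\mid\cF_t]\le C_1e^{\nu t}\omega(Y_t)
 +C_1e^{-\theta t}\E[\cA\mid\cF_t]$.
\item[(ii)] If $(a',Y',V',\cA')$ is a second such system and $Y'\le Y$ on
$[0,T]$, then
\[
 \E[V']\ge-C_1\big(|\E[V]|+e^{\nu t}+e^{-\theta t}\E[\cA+\cA']\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Restarting time at $t$ reduces both claims to $t=0$, with $Y_0$ and $Y_0'$
random and $\cF_0$-measurable. We add to $V$ a correction of the kind used for
travelling waves of the KPP equation.

Fix $\ell\in(1,2)$ with $\ell<2d/\gamma^2$, and a small $\eta>0$. By
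\eqref{ode}, $v$ is eventually negative, $v'/v\to\gamma$ and $(v'/v)'\to0$ at
$+\infty$. Hence there is a smooth $\beta:\R\to[\alpha,\gamma+\eta]$ with
$|\beta'|\le\eta$, equal to $\alpha$ near $-\infty$ and to $v'/v$ on a
half-line $[y_0,\infty)$ where $v<0$. Let $n(y)=\exp\int_{y_0}^y\beta$. This
function is increasing, and $n=-\epsilon_0v$ on $[y_0,\infty)$ for some
$\epsilon_0>0$. The function
\[
 \zeta=\frac{\frac12n''-mn'+\nu n}n
 =\tfrac12\big(\beta'+(\beta-\alpha)(\beta-\gamma)\big)
\]
is bounded, vanishes on $[y_0,\infty)$, and satisfies $\zeta\le C\eta$.
Let $\Phi(z)=z^\ell/\ell$ for $0<z\le1$ and $\Phi(z)=z-1+1/\ell$ for $z\ge1$.
Set
\[
 z_s=e^{-\theta s}n(Y_s),\qquad
 U_s=\epsilon_0e^{\nu s}v(Y_s)+e^{ds}\Phi(z_s).
\]
If $Y_s\ge y_0$, then $e^{-ds}U_s=\Phi(z_s)-z_s\in[-1,0]$. Otherwise
$e^{-ds}|U_s|\le C\omega(Y_s)$. So $U$ is bounded on $[0,T]$ and
$-C\le U_0\le C\omega(Y_0)$.

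Since $\Phi'$ is locally Lipschitz on $(0,\infty)$, It\^o's formula applies
and gives
\[
 \dd U_s=e^{ds}\big(-\Gamma_s\,\dd s+\Sigma_s(\dd B_s+a_s\,\dd s)\big),
\]
where, with $v',\beta,\zeta$ evaluated at $Y_s$ and $z=z_s$,
\[
 \Gamma_s=d\,(z\Phi'-\Phi)-\zeta z\Phi'-\tfrac12\beta^2z^2\Phi'',\qquad
 \Sigma_s=\epsilon_0e^{-\theta s}v'+\beta z\Phi'.
\]
If $z>1$, then $Y_s>y_0$, so $\Sigma_s=0$ and $\Gamma_s=d(1-1/\ell)$.
If $z<1$, then
\[
 \Gamma_s=z^\ell\big[(\ell-1)(d/\ell-\beta^2/2)-\zeta\big],
\]
and for small $\eta$ the bracket lies between two positive constants. In this
case we also have $\Sigma_s^2\le Cz^\ell$. Indeed $|\Sigma_s|\le Cz$ if
$Y_s\ge y_0$, while on $(-\infty,y_0]$ we have
$|v'(y)|\le C(1+|y|)e^{\alpha y}\le Cn(y)^{\ell/2}$, because $\ell<2$.

In all cases $\Sigma$ is bounded, $\Gamma_s\asymp(z_s\wedge1)^\ell$ and
$|\Sigma_sa_s|\le\Gamma_s/2+Ca_s^2$. Taking expectations, we get
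\[
 -C-C\cG-C\E[\cA\mid\cF_0]\le\epsilon_0\E[V\mid\cF_0]
 \le C\omega(Y_0)-c\,\cG+C\E[\cA\mid\cF_0],
\]
where
$\cG=\E[e^{dT}\Phi(z_T)+\int_0^Te^{ds}(z_s\wedge1)^\ell\,\dd s\mid\cF_0]\ge0$.
This proves (i). For (ii), note that $\cG$ is increasing in the path $Y$, so
$\cG'\le\cG$. Combine the left inequality for $Y'$ with the right one for $Y$.
\end{proof}

\subsection{Bounds on the Laplace transform}

Let $\mu\ge1$, $\epsilon\in(0,1)$, $e^{\theta t}=C_1\mu/\epsilon$ and
$T\ge t$. Lemma~\ref{oneD}(i) and \eqref{young} show that, for every drift and
every $\cF_t$-measurable weight $\chi\le\mu\one_S$,
\begin{equation}\label{local}
 \E\int\chi V\le C_\epsilon\,\mu^{q-1}\,\E\int\chi\,\omega(Y_t)
 +\epsilon\,\E\|b\|^2 .
\end{equation}
Taking $\epsilon=1/4$, we see that for large $T$ and a deterministic weight
$\chi\le\mu\one_S$,
\begin{equation}\label{energy}
 \text{every drift with gain at least $-1$ satisfies}\quad
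 \E\|b\|^2\le C|S|\mu^q+4 .
\end{equation}
The constants in \eqref{local} and \eqref{energy} do not depend on $S$ or $f$.

\begin{proposition}\label{apriori}
There is $C_0$ such that $\Lambda_h(f,\chi)\le C_0\int(\chi+\chi^q)$ for all
tilts $f$ and weights $\chi$. For $h=X$, the constant does not depend on $S$.
\end{proposition}

\begin{proof}
For each $x$, apply Lemma~\ref{oneD}(i) with the least $t\ge0$ such that
$C_1\chi(x)e^{-\theta t}\le1/2$. For large $T$ this gives
$\E[\chi V-\cA/2]\le C(\chi+\chi^q)$ pointwise. Integrate, use \eqref{young}
and \eqref{BD}, and let $T\to\infty$. This settles the case $h=X$. In general,
\eqref{add} and Jensen's inequality give
\[
 \Lambda_h(f,\chi)\le\Lambda_{h+Z'}(f,\chi)=\Lambda_{X+Z}(f,\chi)
 \le\sup_{f'}\Lambda_X(f',\chi e^{\nu\sigma^2}),
\]
where the variance $\sigma^2$ of $Z$ is bounded on $S$.
\end{proof}

\subsection{Stability}

For $u$ continuous on $S$, let $\|u\|_h\in[0,\infty]$ be its Cameron--Martin
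norm. This is the least $L^2$ norm of a variable $\xi$ in the Gaussian space of
$h$ such that $\E[\xi h]=u$ in the interior of $S$.

\begin{lemma}\label{stable}
For each $\epsilon>0$ there is $\delta>0$, depending only on
$\epsilon,C_0,d,\alpha,\gamma$, with the following property. Let $\mu\ge1$,
$\chi\le\mu\one_S$ and $e^{-\delta}\chi\le\chi'\le e^\delta\chi$. Let $r,u$ be
tilts with
\[
 r\le\delta,\qquad|S\cap\{r<-\delta\}|\le\delta|S|,\qquad
 \|u\|_h^2\le\delta|S|\mu^q .
\]
Then for every tilt $f$,
\[
 \Lambda_h(f,\chi)\le\max\{\Lambda_h(f+r+u,\chi'),0\}+\epsilon|S|\mu^q .
\]
If $u=0$, this remains true when both expectations are restricted to the same
event.
\end{lemma}

\begin{proof}
Fix a small $\eta$ and let $\lambda=(1-2\eta)\chi'/\chi$, with $0/0=1$. For
small $\delta$ we have $\lambda e^{\beta r}\le1-\eta$ for all
$\beta\in[\alpha,\gamma]$. Let $w$ be the slope of
$\beta\mapsto\ln(1-\lambda e^{\beta r})$ between $\alpha$ and $\gamma$ (its
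derivative if $\alpha=\gamma$), and let
$A=(1-\lambda e^{\gamma r})e^{-\gamma w}$. Then
$v=\lambda v(\cdot+r)+Av(\cdot+w)$, so
\[
 F_h(f,\chi)=(1-2\eta)F_h(f+r,\chi')+F_h(f+w,A\chi).
\]
Where $r\le0$ we have $w\ge0$, hence $A\le1$. Where $|r|\le\delta$ we have
$A\le3\eta$ by continuity, if $\delta$ is small.

Let $\mathcal R$ be the Cameron--Martin density that shifts $h$ by $u$. Apply
H\"older's inequality, with exponents $1/(1-2\eta)$, $1/\eta$, $1/\eta$, to
\[
 e^{F_h(f,\chi)}=\big(e^{F_h(f+r,\chi')}\mathcal R\big)^{1-2\eta}\cdot
 \mathcal R^{2\eta-1}\cdot e^{F_h(f+w,A\chi)} .
\]
With Proposition~\ref{apriori} for the last factor, this yields
\[
 \Lambda_h(f,\chi)\le(1-2\eta)\Lambda_h(f+r+u,\chi')+\frac{\|u\|_h^2}{2\eta}
 +2C_0\eta\,(3^q+\delta\eta^{-q})|S|\mu^q .
\]
Choose $\eta$ and then $\delta$. When $u=0$, an indicator can be kept in the
first factor.
\end{proof}

\section{The free energy for star-scale invariant kernels}\label{s4}

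By Jensen's inequality, $\Lambda_X(0,\chi)\ge0$. Hence the numbers
\[
 \kappa_R=\limsup_{\mu\to\infty}
 \frac{\Lambda_X(0,\mu\one_{\square_R})}{R^d\mu^q},\qquad
 \kappa=\limsup_{R\to\infty}\kappa_R
\]
lie in $[0,C_0]$. We show that $\kappa$ governs both the upper and the lower
bound. In this section $\chi$ is continuous and positive on $S$. From now on
we write $N=\mu^q$.

\subsection{Upper bound}

\begin{proposition}\label{up}
For every $A>0$, as $\mu\to\infty$,
\[
 \Lambda_X(f,\mu\chi)\le\Big(\kappa\int\chi^q+o(1)\Big)N,
\]
uniformly over tilts $f$ that are $C^d$ near $S$ and satisfy
$\|\nabla^df\|_{L^2(S)}^2\le AN$.
\end{proposition}

\begin{proof}
We may assume $\chi\le1$ and $\Lambda_X(f,\mu\chi)\ge0$. The parameters are
chosen in the order $\epsilon,R,L,\mu,T$, each large (small for $\epsilon$) in
terms of the previous ones. Let $\delta$ be given by Lemma~\ref{stable} and
let $t=O(\ln\mu)$ be as in \eqref{local}. Take a drift with gain at least
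$\Lambda_X(f,\mu\chi)-1$. By \eqref{energy}, $\E\|b\|^2\le CN$.

\emph{Step 1: a scale that carries little energy.} For $s\in[L,2L]$ and
$E\subset S$, put
\[
 \Xi(E)=e^{-ds}\|\nabla^dY_s\|_{L^2(E)}^2+e^{ds}\|Y_t-Y_s\|_{L^2(E)}^2 .
\]
We have $\|\nabla^da_r\|_2\le Ce^{dr/2}\|b_r\|_2$ and
$\|a_r\|_2\le e^{-dr/2}\|b_r\|_2$. By the Cauchy--Schwarz inequality,
\[
 \E[\Xi(S)]\le C\,\E\int_0^Te^{-d|r-s|/2}\|b_r\|_2^2\,\dd r
 +CAe^{-dL}N+C_Lt^2 .
\]
Averaging over $s$, we find a deterministic $s\in[L,2L]$ with
$\E[\Xi(S)]\le CN/L$.

\emph{Step 2: flat cells.} A \emph{cell} is a cube
$I=x_I+e^{-s}\square_R\subset S$ with $x_I\in(R+1)e^{-s}\mathbb Z^d$. The
cells cover $S$ up to measure $C/R+o_L(1)$, where $o_L(1)\to0$ as
$L\to\infty$. Their open $e^{-s}/2$-neighborhoods $I^+$ are disjoint. Set
\[
 \chi_I=\min_I\chi,\qquad\mu_I=\mu e^{-\theta s}\chi_I,\qquad
 \phi_I=Y_s(x_I+e^{-s}\cdot)\ \text{ on }\square_R .
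\]
Call $I$ \emph{flat} if $\|\phi_I\|_X^2\le\delta R^d\mu_I^q$. This event
belongs to $\cF_s$. Apply \eqref{BD} conditionally on $\cF_s$, rescale as in
\eqref{scale}, and use Lemma~\ref{stable}. For a flat cell we obtain
\[
 \E\Big[\mu\chi_I\int_IV-\frac12\int_s^T\!\!\int_{I^+}b^2\Bigm|\cF_s\Big]
 \le\Lambda_X(\phi_I,\mu_I\one_{\square_R})
 \le(\kappa_R+2\epsilon)R^d\mu_I^q .
\]
Note that $R^d\mu_I^q=N|I|\chi_I^q$. The remaining weight
$\tilde\chi=\chi-\sum_{I\text{ flat}}\chi_I\one_I$ is handled by
\eqref{local}. Therefore
\begin{equation}\label{split}
 \Lambda_X(f,\mu\chi)-1\le(\kappa_R+2\epsilon)N\int\chi^q
 +C_\epsilon N\,\E\int\tilde\chi\,\omega(Y_t)+C\epsilon N .
\end{equation}

\emph{Step 3: the other cells.} For measurable $E\subset\square_R$ with
$|E|\ge R^{d-1}$,
\begin{equation}\label{poincare}
 \|\phi\|_X^2\le C_R\|\phi\|_{H^d(\square_R)}^2
 \le C_R\big(\|\nabla^d\phi\|_{L^2(\square_R)}^2+\|\phi\|_{L^2(E)}^2\big).
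\end{equation}
The first inequality is Lemma~\ref{CM}(i), after extending $\phi$ to $\R^d$.
For the second, Poincar\'e's inequality gives a polynomial $P$ of degree less
than $d$ with $\|\phi-P\|_{H^d}\le C_R\|\nabla^d\phi\|_2$. Moreover
$\|P\|_{H^d}\le C_R\|P\|_{L^2(E)}$. Indeed, by compactness, the measure of
$\{|P|\le\eta\|P\|_{H^d}\}$ in $\square_R$ tends to $0$ with $\eta$,
uniformly over such $P\ne0$.

Call a cell \emph{bad} if it is not flat and $\omega(Y_t)\ge1/R$ on at least a
fraction $1/R$ of it. On that part $|Y_t|\le C\ln R$, so \eqref{poincare}
gives $\delta R^d\mu_I^q\le C_R(1+\Xi(I))$. For large $\mu$, a bad cell thus
satisfies $|I|\le C_R\,\Xi(I)/(\delta N)$. By Step~1, the bad cells have
expected total volume at most $C_R/(\delta L)$. A cell that is neither flat
nor bad satisfies $\int_I\omega(Y_t)\le2|I|/R$. On flat cells
$\tilde\chi=o_L(1)$, by continuity of $\chi$. Hence
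$\E\int\tilde\chi\,\omega(Y_t)\le C/R+o_L(1)$.

Insert this in \eqref{split}, and let $\mu\to\infty$, $L\to\infty$,
$R\to\infty$ and $\epsilon\to0$, in this order.
\end{proof}

\begin{corollary}\label{positive}
We have $\kappa>0$.
\end{corollary}

\begin{proof}
We use the small ball argument of \cite[Section 5.2]{Hua}. Restricting to the
event $\{\sup_S|X_t|\le1\}$ and using Lemma~\ref{ball}, we get
\[
 \Lambda_X(mt-1,\mu\one_S)\ge\Lambda_{X_t}(mt-1,\mu\one_S)
 \ge\mu|S|v(-2)e^{\nu t}-Ce^{dt}.
\]
This is at least $cN$ when $e^{\theta t}$ is a small fixed multiple of $\mu$.
Now apply Proposition~\ref{up}.
\end{proof}

\subsection{Lower bound}

We will tile a large domain with copies of a good drift. Since $v$ is unbounded
below, neighboring copies must not interact. The next lemma cuts a drift off by
pushing the field down, which is where $k\ge0$ and Lemma~\ref{oneD}(ii) are used.

\begin{lemma}\label{cut}
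For each $\epsilon>0$ there is $R_0$ with the following property. For
$R\ge R_0$, $\mu\ge1$ and all large $T$, there is a drift $b'$ that vanishes
within distance $1$ of $\R^d\setminus\square_R$, satisfies
$\E\|b'\|^2\le CR^dN$, and has gain at least
$\Lambda_X(0,\mu\one_{\square_R})-\epsilon R^dN$ for the tilt $0$ and the
weight $\mu\one_{\square_R}$.
\end{lemma}

\begin{proof}
Take $b$ with gain at least $\Lambda_X(0,\mu\one_{\square_R})-1\ge-1$. Then
$\E\|b\|^2\le CR^dN$. Lemma~\ref{oneD}(i) with $e^{\theta t}=\mu$ gives
$\mu\E[V]\le C(N+\E[\cA])$ pointwise. Since
$\mu\int_{\square_R}\E[V]\ge-1$, it follows that
$\mu\int_{\square_R}|\E[V]|\le CR^dN$.

Let $\varrho(x)=\operatorname{dist}(x,\R^d\setminus\square_R)$. By the
pigeonhole principle there is $j\in[3,\sqrt R]$ with
\begin{equation}\label{shell}
 \int_{\{|\varrho-j|<3\}}\Big(\mu|\E[V]|+\E\int_0^Tb_s^2\,\dd s\Big)\dd x
 \le CR^{d-1/2}N .
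\end{equation}
Define $b'=b$ on $\{\varrho>j+1\}$, $b'=b\wedge0$ on $\{|\varrho-j|\le1\}$,
and $b'=0$ elsewhere. Then $|b'|\le|b|$. We mark the quantities attached to
$b'$ with a prime.

On $\{\varrho>j+2\}$ we have $V'=V$. On $\{\varrho<j-2\}$ we have $a'=0$, so
$\E[V']=1$. Since $k\ge0$, we have $a'\le a$ on $\{j\le\varrho\le j+2\}$ and
$a'\le0$ on $\{j-2\le\varrho\le j\}$. In these two regions we apply
Lemma~\ref{oneD}(ii), comparing with $a$ and with $0$ respectively, and get
\[
 \mu\E[V']\ge-C\big(\mu|\E[V]|+N+\E[\cA+\cA']\big).
\]
By \eqref{young} and \eqref{shell}, the integral of the right side over
$\{|\varrho-j|\le2\}$ is at least $-CR^{d-1/2}N$.

Finally, $\square_R\cap\{\varrho\le j+2\}$ has volume at most $CR^{d-1/2}$. By
\eqref{local}, its contribution to $\mu\int\E[V]$ is at most
$C_\eta R^{d-1/2}N+C\eta R^dN$, for any $\eta\in(0,1)$. So replacing $b$ by
$b'$ lowers the gain by at most $(C_\eta R^{-1/2}+C\eta)R^dN$. Choose $\eta$
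and then $R_0$.
\end{proof}

The constraint on $\psi$ in the next statement is only needed for degenerate
kernels.

\begin{proposition}\label{low}
Let $Z$ be a continuous Gaussian field independent of $X$, and let
$\psi:\R^d\to\R^n$ be smooth and supported in $S$. For each $\epsilon>0$ there
is $\mu_0$ such that, for $\mu=\mu_0e^{\theta s}$ and all large real $s$,
\[
 \ln\E\big[e^{F_X(ms+Z,\mu\chi)};\ |\langle X+Z,\psi\rangle|\le2s^{3/4}\big]
 \ge\Big(\kappa\int\chi^q-\epsilon\Big)N .
\]
\end{proposition}

\begin{proof}
It is enough to obtain an error $C\epsilon$ for all small $\epsilon$. Let
$\delta\le\epsilon$ be given by Lemma~\ref{stable} for the field $X$. Cut $S$
by a grid into finitely many pieces $S_i$, and choose
$\tilde\chi=\sum_i\chi_i\one_{S_i}$ with
$e^{-\delta}\chi\le\tilde\chi\le\chi$.

\emph{Step 1: choice of the tiles.} Write $\chi_i=\chi_*e^{\theta r_i}$ with
$\chi_*=\min_i\chi_i$. Choose $R$ such that $\kappa_R>\kappa-\epsilon$ and all
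$R_i=e^{-r_i}R$ exceed the constant $R_0$ of Lemma~\ref{cut}. By
\eqref{scale},
\[
 \exp\Lambda_X(0,\mu_0\chi_i\one_{\square_{R_i}})
 =\E\big[\exp\Lambda_{\hat X}(u_i,\mu_0\chi_*\one_{\square_R})\big],\qquad
 u_i=X_{r_i}(e^{-r_i}\cdot)-mr_i .
\]
The norm $\|u_i\|_X$ is almost surely finite and does not depend on $\mu_0$.
So for large $\mu_0$, Lemma~\ref{stable} applies to $u_i$ with probability at
least $1/2$. By Corollary~\ref{positive} and the definition of $\kappa_R$,
there are arbitrarily large $\mu_0$ such that
\begin{equation}\label{tile}
 \Lambda_X(0,\mu_0\chi_i\one_{\square_{R_i}})
 \ge(\kappa-3\epsilon)R_i^d(\mu_0\chi_i)^q\qquad\text{for all }i .
\end{equation}
Here we used $R_i^d\chi_i^q=R^d\chi_*^q$. Note that $N=\mu_0^qe^{ds}$. By
Lemma~\ref{ball}, we can fix such a $\mu_0$ so large that, for large $s$,
\begin{equation}\label{pin}
 \P\big(\sup\nolimits_S|X_s+Z|\le\delta\big)\ge e^{-\epsilon N}.
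\end{equation}

\emph{Step 2: tiling.} Consider the weight
$\hat\chi=\mu_0\tilde\chi(e^{-s}\cdot)$ on $e^sS$. Pack each $e^sS_i$ with
translates of $\square_{R_i}$, leaving a volume $o(e^{ds})$ uncovered. Let $b$
be the sum of the corresponding translates of the drifts of Lemma~\ref{cut},
with a common large $T$. Each of them affects the field only in its own tile,
and $\E[V]=1$ outside the tiles. By \eqref{tile}, for large $s$ the gain of
$b$ is at least $(\kappa\int\chi^q-C\epsilon)N$. Also $\E\|b\|^2\le CN$.

Let $\xi_T=\langle X_T(e^s\cdot),\psi\rangle$, so that $\E|\xi_T|\le C$. The
drift moves $\xi_T$ by at most $Ce^{-ds/2}\|b\|$, whose mean is at most
$C\mu_0^{q/2}$. Apply \eqref{BD} to
$G=F_{X_T}(0,\hat\chi)-Ns^{-1/2}|\xi_T|$ and let $T\to\infty$. This is
legitimate since $e^G$ is bounded in $L^2$ by Proposition~\ref{apriori}. For
large $s$ we get
\[
 \ln\E\big[\exp\big(F_X(0,\hat\chi)-Ns^{-1/2}|\xi_\infty|\big)\big]
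 \ge\Big(\kappa\int\chi^q-C\epsilon\Big)N .
\]
The event $\{|\xi_\infty|>s^{3/4}\}$ contributes at most
$\exp(CN-Ns^{1/4})$ to this expectation. Therefore
\begin{equation}\label{tiled}
 \ln\E\big[e^{F_X(0,\hat\chi)};\ |\xi_\infty|\le s^{3/4}\big]
 \ge\Big(\kappa\int\chi^q-C\epsilon\Big)N .
\end{equation}

\emph{Step 3: scaling back.} By \eqref{scale},
\[
 F_X(ms+Z,\mu\chi)
 =F_{\hat X}\big((X_s+Z)(e^{-s}\cdot),\,\mu_0\chi(e^{-s}\cdot)\big).
\]
Condition on $(X_s,Z)$ in the event \eqref{pin}, and compare with
\eqref{tiled} for $\hat X$, using Lemma~\ref{stable} on $e^sS$ with $u=0$. The
loss is at most $C\epsilon N$. For $\hat X$ we have
$\xi_\infty=\langle X-X_s,\psi\rangle$, which on that event differs from
$\langle X+Z,\psi\rangle$ by a bounded amount. This gives the claim.
\end{proof}

\section{Tail estimates for balanced ratios}\label{s5}

We first pass from the linear functionals to the ratio. For $a>0$, let
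$I(a)=\sup_{\mu>0}(\mu-a\mu^q)=p^{-1}(qa)^{1-p}$.

\begin{lemma}\label{tail}
If $\sup_{c\in\R}\Lambda_h(c,\mu\one_S)\le(a+o(1))\mu^q$ as $\mu\to\infty$,
then $\ln\P(Q_h(S)>x)\le-(I(a)-o(1))x^p$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Chernoff's bound gives
$\sup_c\P(F_h(c,\one_S)>y)\le\exp(-(I(a)-o(1))y^p)$. Since $M_{\gamma,h}(S)$
and its inverse are integrable, $|\ln M_{\gamma,h}(S)|\le y^{p+1}$ outside an
event of probability at most $C\exp(-y^{p+1})$. If moreover $y<Q_h(S)\le2y$,
then $|c_*|\le Cy^{p+1}$ in \eqref{FQ}. In that case
$F_h(c,\one_S)\ge(1-o(1))y$ for one of $Cy^{p+2}$ deterministic points
$c\in y^{-1}\mathbb Z$. Take a union bound over these points, and sum over
$y=2^jx$, $j\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

By Proposition~\ref{apriori}, Lemma~\ref{tail} applies with $a=C_0|S|$. When
$\alpha=\gamma$, \eqref{FQ} and \eqref{FD} give
$-e\gamma D_{\gamma,h}(S)\le Q_h(S)$. \qed

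\subsection{Proof of Theorem \ref{main}}

Let $g$ be smooth and $J=\int_Se^{q\nu\Delta}$. The fields $Z,Z'$ in
\eqref{transfer} are now $C^d$ and compactly supported. By Fernique's theorem,
\begin{equation}\label{fernique}
 \P(\|Z\|_{H^d}^2>y)+\P(\|Z'\|_{H^d}^2>y)\le Ce^{-cy}.
\end{equation}
We abbreviate $\Lambda(f)=\Lambda_h(f,\mu\one_S)$.

\emph{Step 1: upper bound.} We claim that, uniformly over $f$ as in
Proposition~\ref{up},
\begin{equation}\label{uph}
 \Lambda(f)\le(\kappa J+o(1))N .
\end{equation}
By \eqref{transfer},
$\E[e^{\Lambda(f+Z')}]
=\E[\exp\Lambda_X(f+Z-m\Delta,\mu e^{\nu\Delta}\one_S)]$. For a large constant
$A'$, the event $\{\|Z\|_{H^d}^2>A'N\}$ contributes $o(1)$ to the right side,
by \eqref{fernique} and Proposition~\ref{apriori}. On its complement
Proposition~\ref{up} applies. Thus
$\E[e^{\Lambda(f+Z')}]\le e^{(\kappa J+o(1))N}$. By Lemma~\ref{stable},
$\Lambda(f)\le\max\{\Lambda(f+Z'),0\}+\epsilon|S|N$ on the event
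$\{\sup|Z'|\le\delta\}$. This event has positive probability and does not
depend on $\mu$, so \eqref{uph} follows.

\emph{Step 2: lower bound.} We claim that for each fixed $c_0\in\R$,
\begin{equation}\label{limh}
 \Lambda(c_0)=(\kappa J+o(1))N .
\end{equation}
Given a small $\epsilon'$, take the corresponding $\delta$ from
Lemma~\ref{stable}, and then $\epsilon$ small in terms of $\delta$. Let $\psi$
be as in Lemma~\ref{CM}, so that
$\langle X+Z,\psi\rangle=\langle Z',\psi\rangle$. By Proposition~\ref{low} and
\eqref{transfer}, for large $\mu=\mu_0e^{\theta s}$,
\[
 \E\big[e^{\Lambda(ms+m\Delta+Z')};\ |\langle Z',\psi\rangle|\le2s^{3/4}\big]
 \ge e^{(\kappa J-\epsilon)N}.
\]
The event $\{\|Z'\|^2_{H^d}>A'N\}$ contributes $o(1)$, as before. By
\eqref{fernique} and \eqref{uph}, the event
$\{\sqrt\epsilon N<\|Z'\|^2_{H^d}\le A'N\}$ contributes at most
$\exp((\kappa J-c\sqrt\epsilon+o(1))N)$, which is negligible. Hence there is a
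deterministic function $z$, depending on $\mu$, with
\[
 \|z\|_{H^d}^2\le\sqrt\epsilon N,\qquad|\langle z,\psi\rangle|\le2s^{3/4},
 \qquad\Lambda(ms+m\Delta+z)\ge(\kappa J-2\epsilon)N .
\]
Let $\phi=(ms+m\Delta-c_0)\vartheta+z$, where
$\vartheta\in C_c^\infty(\Omega)$ equals $1$ on $S$. Then
$\langle\phi,\psi\rangle/(ms)\to\int\psi$. For large $s$,
Lemma~\ref{CM}(ii) provides $r\ge0$ with
\[
 \langle r-\phi,\psi\rangle=0,\qquad|S\cap\{r>0\}|\le\delta|S|,\qquad
 \|r\|_{H^d}\le C_\delta s .
\]
By Lemma~\ref{CM}(i), $u=r-\phi$ satisfies
$\|u\|_h^2\le C\sqrt\epsilon N+C_\delta s^2\le\delta|S|N$. Since
$c_0=(c_0+\phi)-r+u$, Lemma~\ref{stable} gives
\[
 (\kappa J-2\epsilon)N\le\Lambda(c_0+\phi)
 \le\max\{\Lambda(c_0),0\}+\epsilon'|S|N .
\]
As $\kappa J>0$, this and \eqref{uph} prove \eqref{limh}.

\emph{Step 3: conclusion.} Kasahara's Tauberian theorem \cite{Kas} states that
$\ln\E[e^{\mu F}]\sim a\mu^q$ as $\mu\to\infty$, with $a>0$, implies
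$\ln\P(F>x)\sim-I(a)x^p$ as $x\to\infty$. By \eqref{limh},
\[
 \ln\P(F_h(c_0,\one_S)>x)\sim-I(\kappa J)x^p .
\]
For $\alpha=\gamma$ and $c_0=1/\gamma$, this is the tail of
$-e\gamma D_{\gamma,h}(S)$. Since $Q_h(S)\ge F_h(0,\one_S)$, it also gives the
lower bound for $Q_h(S)$. The matching upper bound follows from \eqref{uph}
and Lemma~\ref{tail}. Finally $q\nu=d/(p-1)$, so the theorem holds with
\begin{equation}\label{const}
 \mathfrak c=p^{-1}(q\kappa)^{1-p}e^{d\,g_0(0,0)}.
\end{equation}
This number does not depend on $k$, because the limit in the theorem does not.
\qed

\subsection{Proof of Theorem \ref{rough}}\label{s:rough}

We build a field with few degrees of freedom per scale by sampling its
spectrum, as in the method of random Fourier features \cite{RR}. Choose
$\lambda$ with $2\tau<\lambda<\nu p'$, and let
$n_j=\lceil e^{\lambda j}\rceil$. The function
$\varphi(x)=\int_0^1\rho(e^sx)\,\dd s$ equals $\E[\cos(\xi\cdot x)]$ for a
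random vector $\xi$ with all moments finite, and
$K^0(x,0)=\sum_{j\ge0}\varphi(e^jx)$. Take independent copies $\xi_{ji}$ of
$\xi$ and set
\[
 E_j(x)=\frac1{n_j}\sum_{i=1}^{n_j}\cos(\xi_{ji}\cdot x)-\varphi(x).
\]
By the Marcinkiewicz--Zygmund inequality, every derivative of $E_j$ satisfies
$\E|\partial^\beta E_j(x)|^r\le C_{\beta,r}n_j^{-r/2}$ for $r\ge2$, uniformly
in $x$. Sobolev's embedding then gives, for every ball $B$,
\[
 \E\|E_j(e^j\cdot)\|_{C^\tau(B)}\le C_{B,r}\,e^{(\tau+d/r-\lambda/2)j}.
\]
For large $r$ this is summable. Fix a realization of the frequencies for which
$\sum_jE_j(e^j\cdot)$ converges in $C^\tau$ on every ball. With independent
standard Gaussian variables $G_{ji},G'_{ji}$, define
\[
 h=\sum_{j\ge0}h_j,\qquad
 h_j(x)=n_j^{-1/2}\sum_{i=1}^{n_j}
 \big(G_{ji}\cos(e^j\xi_{ji}\cdot x)+G'_{ji}\sin(e^j\xi_{ji}\cdot x)\big).
\]
This field is stationary with covariance $K^0(x,y)+\sum_jE_j(e^j(x-y))$, so
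its remainder is locally $C^\tau$.

The field $h_{<n}=\sum_{j<n}h_j$ has variance $n$ and involves
$L\le Ce^{\lambda n}$ Gaussian variables. Let $\mathcal E$ be the event that
they all lie in $[-1/L,1/L]$. Then
$\P(\mathcal E)\ge\exp(-Cne^{\lambda n})$, and $|h_{<n}|\le1$ on $\mathcal E$.
Integrating out the remaining scales, we obtain
\[
 \E[Q_h(S)\mid\mathcal E]\ge\E[F_h(mn-1,\one_S)\mid\mathcal E]
 \ge v(-2)|S|e^{\nu n}.
\]
Suppose that $\P(Q_h(S)>x)\le C\exp(-cx^{p'})$ for all $x>0$. Then
\[
 \E[Q_h(S)\mid\mathcal E]
 \le\int_0^\infty\Big(1\wedge\frac{\P(Q_h(S)>x)}{\P(\mathcal E)}\Big)\dd x
 \le C(ne^{\lambda n})^{1/p'}.
\]
For large $n$ this contradicts $\lambda<\nu p'$. \qed

\section{Appendix}

\subsection{Perturbation of covariance kernels}

The following is a variant of the decompositions in \cite{JSW} and
\cite[Proposition 6.5]{Hua}.

\begin{lemma}\label{coupling}
Let $g$ be locally $C^\tau$ with $\tau>d/2$. There is a coupling $h+Z'=X+Z$
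near $S$ in which $Z,Z'$ are compactly supported continuous Gaussian fields,
$Z'$ is independent of $h$, and $Z$ is independent of $X$. If $g$ is smooth,
$Z$ and $Z'$ can be taken of class $C^d$.
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty(\Omega)$ equal $1$ near $S$, and put
$G(x,y)=\vartheta(x)\vartheta(y)(g-g_0)(x,y)$. Fix $\sigma\in(d/2,\tau)$. Let
$e_x\in H^\sigma(\R^d)$ represent evaluation at $x$, and let $G_x=G(x,\cdot)$.
Both are H\"older continuous maps into $H^\sigma$. For $G_x$, this follows by
interpolation between $L^2$ and $H^{\sigma'}$ with $\sigma<\sigma'<\tau$.
By Kolmogorov's criterion, the kernels
\[
 K_\pm(x,y)=\tfrac14\langle G_x\pm e_x,G_y\pm e_y\rangle_{H^\sigma}
\]
are covariances of continuous Gaussian fields. They satisfy $K_+-K_-=G$, so
$K+K_-=K^0+K_+$ near $S$. Multiply the two fields by $\vartheta$ to obtain $Z$
and $Z'$. The independent sums $h+Z'$ and $X+Z$ have the same law near $S$, so
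they can be coupled to be equal there. If $g$ is smooth, take $\sigma$ so
large that both maps are $C^{d+1}$.
\end{proof}

\subsection{Differentiability in the parameter}

Analyticity of GMC is well known \cite{JSW,Jego}. We recall the argument, since
our assumption on $g$ is different.

\begin{lemma}\label{analytic}
The operator $\phi\mapsto\int\phi\,\dd M_{\beta,h}$ from $L^\infty(S)$ to
$L^1(\P)$ is analytic in $\beta\in(0,\sqrt{2d})$. For $h=X$, this operator and
its derivative are the limits of those of $X_T$.
\end{lemma}

\begin{proof}
Fix $\beta$ and $\ell\in(1,2)$ with $\ell<2d/\beta^2$. For complex $z$ near
$\beta$, split $\int\phi\,\dd(M_{z,X_{n+1}}-M_{z,X_n})$ over cubes of side
$e^{-n}$. The terms fall into $2^d$ classes, within which they are centered and
independent given $\cF_n$. By the von Bahr--Esseen inequality, the $\ell$-th
moment of the sum is at most
\[
 C\|\phi\|_\infty^\ell\,e^{d(1-\ell)n}\,\E\big|e^{zX_n(0)-z^2n/2}\big|^\ell .
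\]
At $z=\beta$ the exponential rate is $-(\ell-1)(d-\ell\beta^2/2)<0$, and it
remains negative nearby. So the martingales converge uniformly near $\beta$ to
a holomorphic limit, and their derivatives converge too. For general $h$, use
Fernique's theorem and the identity
$\int\phi\,\dd M_{\beta,h}
=\E[\int\phi\,e^{\beta Z-\beta^2\E[Z^2]/2}\,\dd M_{\beta,X}\mid h]$.
\end{proof}

\subsection{Cameron--Martin shifts}

\begin{lemma}\label{CM}
Let $g$ be smooth. There are $n\ge0$ and a smooth map $\psi:\R^d\to\R^n$,
supported in $S$, such that $\langle h,\psi\rangle=0$ almost surely and:
\begin{itemize}
\item[(i)] $\|u\|_h\le C\|u\|_{H^d(\R^d)}$ whenever $\langle u,\psi\rangle=0$.
For $h=X$ we have $n=0$, so there is no constraint on $u$.
\item[(ii)] For every $\delta\in(0,1)$, each point of some neighborhood of
$\int\psi$ equals $\langle r,\psi\rangle$ for a smooth $r\ge0$ with
$|S\cap\{r>0\}|\le\delta|S|$ and $\|r\|_{H^d}\le C_\delta$.
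\end{itemize}
\end{lemma}

\begin{proof}
The Fourier symbol of $K^0$ is
$\int_0^\infty e^{-ds}\hat k(e^{-s}\xi)^2\,\dd s\asymp(1+|\xi|)^{-d}$. So
$K^0$ is an equivalent inner product on the space of $H^{-d/2}$ distributions
supported in $S$. On this space $K$ is a nonnegative form and $K-K^0$ is
compact. Hence the null space $\mathcal N$ of $K$ has finite dimension, and
$K(\phi,\phi)\ge c\operatorname{dist}(\phi,\mathcal N)^2$.

If $\phi\in\mathcal N$, then $K\phi=0$ on $\Omega$ by the Cauchy--Schwarz
inequality, so $K^0\phi$ is smooth on $\Omega$. It is also smooth off $S$ and
compactly supported. Dividing its Fourier transform by the symbol shows that
$\phi$ is smooth. Let the components of $\psi$ be a basis of $\mathcal N$. If
$\langle u,\psi\rangle=0$, then
$|\langle u,\phi\rangle|\le C\|u\|_{H^d}K(\phi,\phi)^{1/2}$ for all $\phi$
supported in $S$. The Riesz representation theorem gives (i).

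For (ii), pick points $x_i$ such that the vectors $\psi(x_i)$ form a basis of
$\R^n$. Take smooth bumps $0\le\phi_i\le1$ around them, with disjoint supports
of total measure at most $\delta|S|/2$, such that the vectors
$\langle\phi_i,\psi\rangle$ still form a basis. Let $\pi\ge0$ be a smooth
periodic function of mean $1$, supported on at most a fraction $\delta/4$ of
its period cell. The functions
$r_j=\sum_i\phi_i+(1-\sum_i\phi_i)\pi(j\,\cdot)$ satisfy
$\langle r_j,\psi\rangle\to\int\psi$. For a fixed large $j$, the functions
$r_j+\sum_it_i\phi_i$ with $|t_i|\le1$, multiplied by a nonnegative cutoff
equal to $1$ on $S$, have the required properties.
\end{proof}

\subsection{A small ball estimate}

The next bound follows from classical chaining \cite{Led}; compare
\cite[Proposition 6.9]{Hua}.

\begin{lemma}\label{ball}
For $\delta>0$ and $s\ge0$, we have
$\P(\sup_S|X_s|\le\delta)\ge\exp(-C_\delta e^{ds})$.
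\end{lemma}

\begin{proof}
We have $\E[(X_s(x)-X_s(y))^2]\le Ce^{2s}|x-y|^2$. For $n\ge1$, take an
$e^{-n}$-net of $S$ with at most $Ce^{dn}$ points, and for $n=0$ take a single
point $x_0$. Link each point of level $n$ to a nearest point of level $n-1$.
The increments of $X_s$ along the links of level $n$ have standard deviation
at most $Ce^{s-n}$. The same holds at level $0$ for $X_s(x_0)$.

If all these variables are at most $c\delta e^{-|n-s|/2}$ in absolute value,
then $\sup_S|X_s|\le\delta$. By \v Sid\'ak's inequality, the probability of
this event is at least the product of the individual probabilities. Minus the
logarithm of this product is at most
\[
 C_\delta\sum_{n\le s}e^{dn}(1+s-n)
 +C_\delta\sum_{n>s}e^{dn}\exp(-c\delta^2e^{n-s})\le C_\delta e^{ds}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} N. Barashkov and M. Gubinelli. A variational method for
$\Phi^4_3$. \emph{Duke Math. J.} 169 (2020), 3339--3415.

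\bibitem{BOW} N. Barashkov, J. Oikarinen and M. D. Wong. Small deviations of
Gaussian multiplicative chaos and the free energy of the two-dimensional
massless Sinh--Gordon model. arXiv:2408.16574.

\bibitem{Ber} N. Berestycki. An elementary approach to Gaussian multiplicative
chaos. \emph{Electron. Commun. Probab.} 22 (2017), no.~27.

\bibitem{BV} B. Bonnefont and V. Vargas. The left tail of the subcritical
derivative martingale in a branching random walk. arXiv:2312.13811.

\bibitem{BD} M. Bou\'e and P. Dupuis. A variational representation for certain
functionals of Brownian motion. \emph{Ann. Probab.} 26 (1998), 1641--1659.

\bibitem{CHM} X. Chen, Yichao Huang and H. Ma. Left tail of the derivative
martingale in a Gaussian BRW in the entire subcritical regime.
arXiv:2508.11983.

\bibitem{GHSS} C. Garban, N. Holden, A. Sep\'ulveda and X. Sun. Negative
moments for Gaussian multiplicative chaos on fractal sets.
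\emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{HZ} M. Hofstetter and O. Zeitouni. Decay of correlations for the
massless hierarchical Liouville model in infinite volume. arXiv:2408.16649.

\bibitem{Hua} Yulai Huang. H\"older type estimates for Gaussian multiplicative
chaos. arXiv:2511.23033.

\bibitem{Jego} A. Jego. Derivatives of Gaussian multiplicative chaos.
arXiv:2601.19614.

\bibitem{JSW} J. Junnila, E. Saksman and C. Webb. Decompositions of
log-correlated fields with applications. \emph{Ann. Appl. Probab.} 29 (2019),
3786--3820.

\bibitem{Kah} J.-P. Kahane. Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{Kas} Y. Kasahara. Tauberian theorems of exponential type.
\emph{J. Math. Kyoto Univ.} 18 (1978), 209--219.

\bibitem{LRV} H. Lacoin, R. Rhodes and V. Vargas. Path integral for quantum
Mabuchi K-energy. \emph{Duke Math. J.} 171 (2022), 483--545.

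\bibitem{Led} M. Ledoux. Isoperimetry and Gaussian analysis. In
\emph{Lecture Notes in Math.} 1648, Springer, 1996, 165--294.

\bibitem{RR} A. Rahimi and B. Recht. Random features for large-scale kernel
machines. \emph{Adv. Neural Inf. Process. Syst.} 20 (2007).

\bibitem{RV} R. Robert and V. Vargas. Gaussian multiplicative chaos revisited.
\emph{Ann. Probab.} 38 (2010), 605--631.

\bibitem{Sha} A. Shamov. On Gaussian multiplicative chaos.
\emph{J. Funct. Anal.} 270 (2016), 3224--3261.

\bibitem{Ust} A. S. \"Ust\"unel. Variational calculation of Laplace transforms
via entropy on Wiener space and applications. \emph{J. Funct. Anal.} 267
(2014), 3058--3083.

\end{thebibliography}

\end{document}
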